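\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gr}{\mathrm{Gr}_G}
\newcommand{\Waf}{W_{\mathrm{af}}}
\newcommand{\Wext}{W_{\mathrm{ext}}}
\newcommand{\nil}{\mathbb{A}_0}
\newcommand{\Pet}{\mathcal{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Spin}{\mathrm{Spin}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
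\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Affine Stanley symmetric functions for all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define affine Stanley symmetric functions for every simple and simply-connected complex group, extending work of Lam, of Lam, Schilling and Shimozono, and of Pon in types $A$, $C$ and $B$. They give integral Hopf algebra isomorphisms for the (co)homology of the affine Grassmannian, and a Pieri rule for Schubert classes that generate the homology. Evaluation at an eigenvector of a Coxeter element gives a type-free positive statistic on Pieri factors. Outside type $D_{2k}$, where this is impossible, it realizes real cohomology faithfully in a single alphabet. In type $D$ we prove the homological assertions of Pon's conjecture, correct its cohomological assertion, and prove the $K$-theoretic version conjectured by Brahma, Ikeda and Shimozono.
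\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stanley symmetric functions and their affine versions}
Stanley's symmetric functions \cite{Sta84} count factorizations of a permutation into decreasing pieces. Fomin and Stanley \cite{FS} obtained them as coefficients in a product of commuting elements of the nilCoxeter algebra. Lam \cite{Lam06, Lam08} carried this over to the affine symmetric group, and proved that his functions represent the cohomology Schubert classes of the affine Grassmannian of $SL_n$. The same was done for $Sp_{2n}$ by Lam, Schilling and Shimozono \cite{LSS}, and for $\Spin(2n+1)$ by Pon \cite{Pon}. In each case one sums over factorizations into \emph{Pieri factors}, weighted by a statistic that is found separately for each type.

\subsection{The remaining types}
Pon noticed that the classical Pieri factors have a uniform description. He asked for a type-free proof of it and for a type-free statistic, with a view to the exceptional groups. For $\Spin(2n)$ he found a Pieri rule and conjectured that a certain quotient of the homology is a ring of Schur $Q$-functions. Recently Brahma, Ikeda and Shimozono \cite{BIS} realized the equivariant $K$-homology in types $B$ and $D$ by symmetric functions. Their type $D$ model ceases to be faithful when the equivariant parameters vanish, and they conjectured a description of its kernel.

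Several ingredients are known in every type. Bott \cite{Bott} generated the homology by the image of a flag variety, and Littig and Mitchell \cite{LM} generated it by the Schubert variety of the highest coroot; see also Magyar \cite{Mag}. Lam, Lee and Shimozono \cite{LLS} study affine Stanley classes, defined as pullbacks of Schubert classes of the affine flag variety. He and Lam \cite{HL} compare such pullbacks with classes of projected Richardson varieties.

\subsection{Current results}
We prove Pon's type $B$ theorems for all types, over $\ZZ$ and with a uniform proof. For this the variable $y$ of a symmetric function is replaced by the cohomology ring of a small Schubert variety, and each Pieri factor gets an explicit weight in that ring.

We then return to ordinary symmetric functions by evaluating the weights at an eigenvector of a Coxeter element. The resulting statistic is computed from the Cartan matrix alone. It is positive exactly on the Pieri factors shorter than the Coxeter number, and it recovers the known powers of $2$ in the classical types. In type $F_4$ it takes irrational values, and we show that this cannot be avoided. Finally we make type $D$ explicit and settle the two conjectures above. References to \cite{Pon} follow the numbering of the arXiv version.

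\section{Main Results}

Let $G$ be a simple and simply-connected complex algebraic group of rank $r$, with Weyl group $W$, highest root $\theta$, Coxeter number $h$ and exponents $e_1,\dots,e_r$. Nodes are numbered as in Bourbaki. The dual Hopf algebras $H_*(\Gr)$ and $H^*(\Gr)$ have Schubert bases $\xi_w$ and $\xi^w$, indexed by the Grassmannian elements $w\in\Waf^0$. All degrees are complex degrees.

\subsection{Type free results and definitions}
Let $\nil$ be the affine nilCoxeter algebra, with basis $A_w$ for $w \in \Waf$. Let $S$ be the symmetric algebra of the weight lattice. The affine Weyl group acts on $S$ through $W$, and we put $\alpha_0=-\theta$. Write $\sigma^u\in H^*(G/B)$ for the Schubert classes, $[f]\in H^*(G/B)$ for the class of $f\in S$, and
\[
\Sch=\sum_{u\in W}\sigma^uA_u\in H^*(G/B)\otimes\nil .
\]

Fix a dominant coweight $\lambda$ that is either minuscule or equal to $\theta^\vee$. Let $P_\lambda$ be its parabolic subgroup, $W_\lambda$ its stabilizer, and $W^\lambda$ the set of minimal representatives of $W/W_\lambda$. Choose a reduced expression $t_\lambda=s_{i_1}\cdots s_{i_L}\tau$ with $\tau$ of length zero, and put
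\[
E_\lambda=(1-\beta_1A_{i_1})\cdots(1-\beta_LA_{i_L})\in S\otimes\nil,\qquad \beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}.
\]
The element $\tau$ acts on $\nil$ as a diagram automorphism. Following \cite{Pon}, the set $\Z$ of \emph{Pieri factors} is the Bruhat order ideal generated by the elements $t_\mu\tau^{-1}$, $\mu\in W\lambda$.

\begin{definition}\label{def:wt}
We define a graded ring $R$, a set of \emph{special} elements $\rho\in\Waf^0$, a basis $\{\sigma^\rho\}$ of $R$, and \emph{weights} $\wt(w)$ for $w \in \Waf$.
\begin{itemize}
\item If $\lambda$ is minuscule, then $R=H^*(G/P_\lambda)$. The special elements are $\rho_u=\tau^{-1}u\tau$ for $u\in W^\lambda$, we put $\sigma^{\rho_u}=\sigma^u$, and
\[
\sum_{w}\wt(w)A_w=\Sch\,[E_\lambda]\,\tau(\Sch)^{-1}.
\]
\item If $\lambda=\theta^\vee$, then $R=\ZZ\oplus U H^*(G/P_\lambda)$, where $U$ has degree one and $Ua\cdot Ub=U[\theta]ab$. The special elements are $\id$ and $\rho_u=us_0$ for $u\in W^\lambda$, we put $\sigma^{\id}=1$ and $\sigma^{\rho_u}=U\sigma^u$, and
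\[
\sum_{w}\wt(w)A_w=1+U\,\Sch\,\Big[\frac{E_\lambda-1}{\theta}\Big]\,\Sch^{-1}.
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:pieri}
The weights lie in $R$, and $\wt(w)=\sum_\rho j^w_\rho\,\sigma^\rho$ with integers $j_\rho^w\ge0$. We have $\wt(w)\neq0$ if and only if $w\in\Z$. The special classes $\xi_\rho$ generate the ring $H_*(\Gr)$, and for $w\in\Waf^0$
\[
\xi_\rho\,\xi_w=\sum_v j_\rho^v\,\xi_{vw},
\]
summed over $v\in\Z$ with $vw\in\Waf^0$ and $\ell(vw)=\ell(v)+\ell(w)$.
\end{theorem}

The generation statement is due to Bott and to Littig and Mitchell; we include a short proof. For minuscule $\lambda$, the theorem of He and Lam identifies $\wt(w)$ with the class of a projected Richardson variety.

Let $\Lambda_R$ be the ring of symmetric tensors of bounded degree in $R\otimes R\otimes\cdots$. It has a monomial basis $m_\nu$, indexed by finite multisets of special elements other than $\id$. Splitting the tensor positions into two infinite sets makes it a Hopf algebra. For $a \in R\otimes\QQ$ of positive degree, let $p[a]=\sum_k a_{(k)}$, where $a_{(k)}$ is $a$ in position $k$.

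\begin{definition}
The \emph{affine Stanley symmetric function} of $w\in\Waf$ is
\[
\tilde F^R_w=\sum \wt(v^1)\otimes\wt(v^2)\otimes\cdots,
\]
summed over the length-additive factorizations $w=v^1v^2\cdots$ into Pieri factors.
\end{definition}

Choose rational basic invariants $f_1,\dots,f_r$ of $W$, with $\deg f_j=e_j+1$. For an invariant $f$ let $\partial_\lambda f$ be its derivative in the direction $\lambda$. Put $\nabla f=[\partial_\lambda f]$ if $\lambda$ is minuscule, and $\nabla f=U[\partial_\lambda f/\theta]$ if $\lambda=\theta^\vee$. (In the second case $s_\theta$ negates $\partial_\lambda f$, so $\theta$ divides it.) Let $\pi_j$ be primitive indeterminates of degree $e_j$, and define $q_\rho\in\QQ[\pi_1,\dots,\pi_r]$ by
\begin{equation}\label{eq:q}
\sum_\rho \sigma^\rho q_\rho=\exp\Big(\sum_j\pi_j\nabla f_j\Big).
\end{equation}
Set $\Gamma_{(G)}=\ZZ[q_\rho:\rho\text{ special}]$ and $\Gamma^{(G)}=\Lambda_R\cap\QQ\big[p[\nabla f_1],\dots,p[\nabla f_r]\big]$.

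\begin{theorem}\label{thm:main}
There are Hopf algebra isomorphisms
\[
\Phi:\Gamma_{(G)}\to H_*(\Gr)\qquad\text{and}\qquad\Psi:H^*(\Gr)\to\Gamma^{(G)}
\]
with $\Phi(q_\rho)=\xi_\rho$ and $\Psi(\xi^w)=\tilde F^R_w$. They are dual for the pairing with reproducing kernel $\exp(\sum_j\pi_j\,p[\nabla f_j])$. The basis $\{\tilde F^R_w: w\in\Waf^0\}$ has nonnegative product and coproduct structure constants, and every $\tilde F^R_w$ with $w\in\Waf$ is a nonnegative combination of it.
\end{theorem}

\begin{example}
In type $B_n$ take $\lambda=\omega_1^\vee$. Then $G/P_\lambda$ is a quadric, and $R$ has the basis $y^k$ for $k<n$ and $y^k/2$ for $n\le k<2n$. With $f_j=\frac1j\sum_k x_k^{2j}$ and $\pi_j=p_{2j-1}/(2j-1)$, the right side of \eqref{eq:q} is $\sum_k Q_ky^k$. So $\Gamma_{(G)}=\ZZ[Q_1,\dots,Q_{n-1},2Q_n,\dots,2Q_{2n-1}]$, and we recover \cite[Theorems 2.3 and 2.4]{Pon}. In types $A$ and $C$ the same $\lambda$ gives the theorems of \cite{Lam08} and \cite{LSS}.
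\end{example}

Let $\Lambda$ be the ring of symmetric functions over $\ZZ$.

\begin{corollary}\label{cor:schur}
If $G$ is not of type $D_{2k}$, the $f_j$ can be chosen so that $\pi_j=p_{e_j}/e_j$ embeds $\Gamma_{(G)}$ in $\Lambda$ and makes every $\Phi^{-1}(\xi_w)$ Schur positive.
\end{corollary}

\subsection{A type-free statistic}\label{sec:stat}
Let $\lambda=\omega_i^\vee$, with $i$ as follows.
\[
\begin{array}{c|ccccccc}
G& A_n,B_n,C_n& D_n&E_6&E_7&E_8&F_4&G_2\\ \hline
i&1&1,\ n-1\text{ or }n&1&7&8&1&2
\end{array}
\]
Thus $\lambda=\theta^\vee$ in types $C_n$, $E_8$, $F_4$, $G_2$, and $\lambda$ is minuscule otherwise. Split the finite Dynkin diagram into sets $I_+$ and $I_-$ of pairwise non-adjacent nodes, with $i\in I_+$. Put $\zeta=e^{\pi\sqrt{-1}/h}$, $\kappa=1-\zeta^2$ and $\langle k\rangle=\sin(k\pi/h)/\sin(\pi/h)$. Let $(a_j)$ be the positive Perron--Frobenius vector with
\[
a_i=1,\qquad \sum_{k\ne j}|\langle\alpha_k^\vee,\alpha_j\rangle|\,a_k=(\zeta+\zeta^{-1})\,a_j .
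\]
Define $\bv$ in the Cartan subalgebra by $\alpha_j(\bv)=\kappa a_j$ for $j\in I_+$ and $\alpha_j(\bv)=-\zeta^{-1}\kappa a_j$ for $j\in I_-$. Put $D_\pm(y)=\prod_{j\in I_\pm}(1+\kappa a_jyA_j)$. Since $\zeta^{2k}\ne1$ for $0<k<h$, there is a unique $\Sch(y)\in\CC[y]/(y^h)\otimes\nil$ with constant term $1$ such that
\begin{equation}\label{eq:difference}
\Sch(y)=\Sch(\zeta^2y)\,D_-(\zeta y)\,D_+(y).
\end{equation}

\begin{definition}\label{def:st}
Put $\st(w)=0$ for $\ell(w)\ge h$, and define $\st(w)$ for $\ell(w)<h$ by
\[
\sum_w\st(w)\,y^{\ell(w)}A_w=\Sch(y)\prod_{k=1}^L\big(1-\beta_k(\bv)\,yA_{i_k}\big)\;\tau(\Sch(y))^{-1}\pmod{y^h}.
\]
Let $\tilde F_w[y]=\sum\prod_k\st(v^k)\,y_k^{\ell(v^k)}$, summed over the length-additive factorizations $w=v^1v^2\cdots$.
\end{definition}

Let $\Lambda^{<h}=(\Lambda\otimes\RR)/\langle m_\nu:\nu_1\ge h\rangle$, a polynomial ring in $p_1,\dots,p_{h-1}$.

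\begin{theorem}\label{thm:stat}
\begin{enumerate}
\item We have $\st(w)>0$ if $w\in\Z$ and $\ell(w)<h$, and $\st(w)=0$ otherwise.
\item If $G$ is simply laced, $u=s_{j_1}\cdots s_{j_\ell}\in W^\lambda$ is reduced and $\ell(\rho_u)<h$, then
\[
\st(\rho_u)=a_{j_1}\cdots a_{j_\ell}\Big/\prod_{\beta>0,\ u^{-1}\beta<0}\langle\hgt\,\beta\rangle .
\]
\item The functions $\tilde F_w[y]$ are symmetric. Suppose $G$ is not of type $D_{2k}$, and take $i=n$ if $G$ is of type $D_n$. Then $\xi^w\mapsto\tilde F_w[y]$ is a Hopf algebra isomorphism
\[
H^*(\Gr;\RR)\to\RR[p_{e_1},\dots,p_{e_r}]\subset\Lambda^{<h}.
\]
\item In type $D_n$ with $n$ even, let $\tilde F'$ and $\tilde F''$ be the functions for $i=n-1$ and $i=n$. Then $\xi^w\mapsto\sum\tilde F'_{w'}\otimes\tilde F''_{w''}$, summed over length-additive $w=w'w''$, is a Hopf embedding of $H^*(\Gr;\RR)$ in $\Lambda^{<h}\otimes\Lambda^{<h}$.
\end{enumerate}
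\end{theorem}

One alphabet cannot suffice in type $D_{2k}$, because there are two independent primitive classes in degree $2k-1$ \cite[Remark 1]{Lam11}. For $i=1$, comparison with the Pieri rules of \cite{Lam08, LSS, Pon} shows that the nonzero values of $\st(w)$ are $1$ in type $A$, $2^{c(w)}$ in type $C$, and $2^{cc(w)-1}$ in types $B$ and $D$, in the notation of \cite{Pon}.

\subsection{Type $D$ main results}
Let $G=\Spin(2n)$ with $n\ge4$, and let $\lambda=\omega_1^\vee$. There is one special element $\rho_k$ of each length $k\le2n-2$ other than $n-1$. In length $n-1$ there are two, $\rho^+=s_ns_{n-2}\cdots s_2s_0$ and $\rho^-=s_{n-1}s_{n-2}\cdots s_2s_0$. The ring $R$ is the cohomology of an even quadric:
\[
R\otimes\QQ=\QQ[y,z]/(yz,\ z^2+(-1)^ny^{2n-2}),
\]
with $\sigma^{\rho_k}=y^k$ for $k<n-1$, $\sigma^{\rho^\pm}=(y^{n-1}\pm z)/2$, and $\sigma^{\rho_k}=y^k/2$ for $k\ge n$.

Arrange the affine nodes in the blocks $\{0,1\},\{2\},\dots,\{n-2\},\{n-1,n\}$. Pon's statistic $cc(w)$ counts the maximal runs of consecutive blocks missed by a reduced word of $w$. If $\ell(w)=n-1$ and $cc(w)=0$, the letters of $w$ form a path $a,2,\dots,n-2,b$. In that case put $\sgn(w)=(-1)^{a+n-b+d}$, where $d$ counts the edges of this path whose smaller letter comes first in $w$. Otherwise put $\sgn(w)=0$. Let $\epsilon$ be a primitive indeterminate of degree $n-1$.

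\begin{theorem}\label{thm:D}
For $w\in\Z$ we have $\wt(w)=2^{cc(w)-1}y^{\ell(w)}+\frac12\sgn(w)z$. Theorem \ref{thm:main} holds with
\[
\Gamma_{(G)}=\ZZ\big[Q_1,\dots,Q_{n-2},\ Q_{n-1}\pm\epsilon,\ 2Q_n,\dots,2Q_{2n-3},\ 2Q_{2n-2}-(-1)^n\epsilon^2\big],
\]
and $\Phi$ sends the listed generators to the special Schubert classes.
\end{theorem}

As an abstract Hopf algebra this ring goes back to Bott \cite{Bott}. Let
\[
\Gamma^D_{(n)}=\ZZ[Q_1,\dots,Q_{n-1},2Q_n,\dots,2Q_{2n-2}].
\]
Let $\tilde F^{D_n}_w$ be Pon's function, which is formed from the weights $2^{cc(w)-1}y^{\ell(w)}$.

\begin{theorem}\label{thm:conj}
Let $\gamma$ be the kernel of $\iota_*:H_*(\Gr)\to H_*(\mathrm{Gr}_{SL_{2n}})=\ZZ[h_1,\dots,h_{2n-1}]$.
\begin{enumerate}
\item The ideal $\gamma$ is generated by $\xi_{\rho^+}-\xi_{\rho^-}$. The map $\iota_*\Phi$ is the substitution $\epsilon=0$, and it identifies $H_*(\Gr)/\gamma$ with the subring $\Gamma^D_{(n)}$ of $\Lambda$.
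\item The dual of $\Gamma^D_{(n)}$ is thereby identified with $\gamma^\perp\subset H^*(\Gr)$. If $\xi^w\in\gamma^\perp$, then $\xi^w$ is represented by $\tilde F^{D_n}_w$. However, $\xi^{\rho^\pm}\notin\gamma^\perp$.
\item The kernel of the homomorphism $\mathcal O_w\mapsto\widetilde{gd}^{(n)}_w(y|0)$ on $K_*(\Gr)$ defined in \cite{BIS} is generated by $\mathcal O_{\rho^+}-\mathcal O_{\rho^-}$.
\end{enumerate}
\end{theorem}

Part (1) consists of the homological assertions of \cite[Conjecture 2.7]{Pon}. By (2), its cohomological assertion holds for the Schubert classes in $\gamma^\perp$ and cannot hold for all of them. Theorem \ref{thm:D} repairs this by adding the variable $z$. Part (3) is the conjecture stated in \cite[\S1.6]{BIS}.

\subsection{Future directions}
Two questions remain open here.
\begin{itemize}
\item Definitions \ref{def:wt} and \ref{def:st} involve cancellation. We do not have a subtraction-free formula for the weight of a general Pieri factor in the exceptional types.
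\item The proofs of Theorems \ref{thm:pieri} and \ref{thm:main} are type-free, but Proposition \ref{prop:positive} and Lemma \ref{lem:cyclic} use the classification. Uniform proofs would be welcome.
\end{itemize}

\section{Background}

\subsection{The nilHecke algebra}
We use $\Waf=Q^\vee\rtimes W\subset\Wext=P^\vee\rtimes W$, where $P^\vee$ is the coweight lattice and $s_0=t_{\theta^\vee}s_\theta$. Every $g\in\Wext$ is uniquely $w\tau_g$ with $w\in\Waf$ and $\tau_g$ of length zero. Let $F$ be the fraction field of $S$, and let $S_+\subset S$ be the ideal of positive degree.

In the twisted group ring $F\rtimes\Wext$, the elements $A_j=\alpha_j^{-1}(1-s_j)$ generate $\nil$, and $\mathbb A=\bigoplus_{w\in\Waf}SA_w$ is the nilHecke algebra \cite{KK, Kum}. For $\tau$ of length zero define
\[
E:\mathbb A\tau\to S\otimes\nil,\qquad E\Big(\sum f_wA_w\tau\Big)=\sum f_w\otimes A_w .
\]
In the target, $S$ is central. Multiplying out gives
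\begin{equation}\label{eq:cocycle}
E(s_j)=1-\alpha_jA_j,\qquad E(gg')=E(g)\cdot{}^gE(g')\quad(g,g'\in\Wext),
\end{equation}
where $g$ acts on $S$ through $W$ and on $\nil$ through $\tau_g$. This is Billey's formula \cite{Bil}. In particular $E(t_\lambda)=E_\lambda$, and $E(g)\equiv1$ modulo $S_+$. Write $E(g)=\sum_w\xi^w(g)A_w$. Then $\xi^w(g)$ has degree $\ell(w)$, it vanishes unless $w\le g\tau_g^{-1}$, and it is nonzero for $w=g\tau_g^{-1}$.

\subsection{The finite flag variety}\label{sec:finite}
The functions $\xi^u:W\to S$, for $u\in W$, are an $S$-basis of the ring $H^*_T(G/B)$. Those with $u\in W^\lambda$ span $H_T^*(G/P_\lambda)$. Modulo $S_+$, the function $\xi^u$ becomes $\sigma^u$, the function $x\mapsto x(f)$ becomes $[f]$, and so $x\mapsto E(x)$ becomes $\Sch$. We have $[\omega_j]=\sigma^{s_j}$ and $H^*(G/B;\QQ)=S_\QQ/(S^W_+)$. Right translation of functions induces the natural action of $W$ on this quotient. Hence \eqref{eq:cocycle} gives
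\begin{equation}\label{eq:reflect}
s_j\Sch=\Sch\,(1-[\alpha_j]A_j)\qquad(j\ne0).
\end{equation}

\section{The affine Grassmannian}

The ring $F\rtimes\Wext$ acts on the group algebra $F[P^\vee]$ by $t_\mu x\cdot(ft_\nu)=x(f)\,t_{\mu+x\nu}$. The \emph{Peterson algebra} is $\Pet=\mathbb A\cap F[Q^\vee]$.

\begin{theorem}[\cite{Pet, Lam08, LS}]\label{thm:peterson}
\begin{enumerate}
\item We have $\Pet=\mathbb A\cdot1$. It is a Hopf algebra over $S$ in which the $t_\mu$ are group-like, and it is isomorphic to $H_*^T(\Gr)$. The $t_\mu$ are the classes of the fixed points, and the $A_w\cdot1$ for $w\in\Waf^0$ are the Schubert basis.
\item Reducing $E$ modulo $S_+$ gives an injective ring homomorphism
\[
H_*(\Gr)=\Pet/S_+\Pet\to\nil,\qquad \xi_u\mapsto\sum_v j_u^vA_v,
\]
with $j_u^v=\delta_{uv}$ for $v\in\Waf^0$. Its transpose is a ring homomorphism from the cohomology of the affine flag variety to $H^*(\Gr)$.
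\item The $j_u^v$ are nonnegative, and $\xi_u\xi_w=\sum_vj_u^v\,\xi_{vw}$, summed over $v$ with $vw\in\Waf^0$ and $\ell(vw)=\ell(v)+\ell(w)$.
\end{enumerate}
\end{theorem}

From now on we regard $H_*(\Gr)$ as a subring of $\nil$. Since every $g\in\Waf$ lies in $1+S_+\mathbb A$, we have $g\cdot b\equiv b$ modulo $S_+\Pet$ for $b\in\Pet$. We also use Bott's formula $\prod_j(1-t^{e_j})^{-1}$ for the Poincar\'e series of $\Gr$.

\section{Pieri elements}

Put $\bP=\sum_\rho\sigma^\rho\otimes\xi_\rho\in R\otimes H_*(\Gr)$. Let
\[
B=t_\lambda\quad(\lambda\text{ minuscule}),\qquad\qquad B=A_0\cdot1=\frac{t_\lambda-1}{\theta}\quad(\lambda=\theta^\vee),
\]
and let $B_u=A_u\cdot B$ for $u\in W$. Since $W_\lambda$ fixes $B$, we have $B_u=0$ for $u\notin W^\lambda$. Hence
\begin{equation}\label{eq:orbit}
x\cdot B=\sum_{u\in W^\lambda}\xi^u(x)B_u\qquad(x\in W).
\end{equation}

If $\lambda=\theta^\vee$ and $u \in W^\lambda$, then $B'_u:=B_u=A_{\rho_u}\cdot1$. If $\lambda$ is minuscule, then $\tau=t_\lambda x_0$ with $x_0\in W$, and
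\[
B_u=A_u\tau\cdot1=\tau A_{\rho_u}\cdot1=t_\lambda B'_u,\qquad B'_u:=x_0\cdot(A_{\rho_u}\cdot1).
\]
In both cases $B'_u$ lies in $\Pet$ and reduces to $\xi_{\rho_u}$.

\subsection{The product formula}

\begin{proposition}\label{prop:formula}
We have $\sum_w\wt(w)A_w=\bP$, and $\wt(w)=0$ for $w\notin\Z$.
\end{proposition}

\begin{proof}
By \eqref{eq:orbit}, the function $x\mapsto E(x\cdot B)$ is the element $\sum_u\xi^uE(B_u)$ of $H_T^*(G/P_\lambda)\otimes\nil$. In the minuscule case $E(B_u)=E(B'_u)E(t_\lambda)$, because $B'_u$ commutes with $S$. So in both cases this function reduces to $\sum_u\sigma^u\otimes\xi_{\rho_u}$ modulo $S_+$.

On the other hand, \eqref{eq:cocycle} applied to $t_{x\lambda}=xt_\lambda x^{-1}$ gives
\[
E(t_{x\lambda})=E(x)\;x(E_\lambda)\;\tau(E(x))^{-1}.
\]
In the minuscule case this is $E(x\cdot B)$. If $\lambda=\theta^\vee$, then $\tau=1$ and $(E_\lambda-1)/\theta=E(B)$ lies in $S\otimes\nil$. In that case
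\[
E(x\cdot B)=E(x)\;x\Big(\frac{E_\lambda-1}\theta\Big)\,E(x)^{-1}.
\]
Reducing modulo $S_+$ as in \S\ref{sec:finite} gives the expressions in Definition \ref{def:wt}. Finally, $A_w$ occurs in $E(t_{x\lambda})$ only if $w\le t_{x\lambda}\tau^{-1}$.
\end{proof}

\subsection{Generation}

\begin{proposition}[cf.\ \cite{Bott, LM}]\label{prop:generate}
The $S$-algebra $\Pet$ is generated by the $B'_u$ and the $t_\mu$ with $\mu\in Q^\vee$. Hence the $\xi_\rho$ generate $H_*(\Gr)$.
\end{proposition}

\begin{proof}
Let $\Pet'\subset F[P^\vee]$ be the $S$-algebra generated by the $B_u$ and the $t_{\pm\mu}$ with $\mu\in W\lambda$. For $j\ne0$, the operator $A_j$ preserves the module $S+\sum_uSB_u$. By \eqref{eq:orbit}, this module contains $t_\mu$ for $\mu\in W\lambda$. Moreover
\[
A_j\cdot t_{-\mu}=-t_{-\mu}t_{-s_j\mu}(A_j\cdot t_\mu),\qquad A_j\cdot(bb')=(A_j\cdot b)b'+(s_j\cdot b)(A_j\cdot b'),
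\]
and $s_j=1-\alpha_jA_j$. So $\Pet'$ is stable under these $A_j$ and under $W$. It is therefore stable under $A_\theta=\theta^{-1}(1-s_\theta)$, which is a $W$-conjugate of some $A_j$.

Next, $A_0\cdot1\in\Pet'$. This is clear for $\lambda=\theta^\vee$. For minuscule $\lambda$ we have $\lambda-s_\theta\lambda=\theta^\vee$, so $A_0\cdot1=t_{-s_\theta\lambda}(A_\theta\cdot t_\lambda)$. The identity
\[
A_0\cdot b=-A_\theta\cdot b+(A_0\cdot1)(s_\theta\cdot b)
\]
now shows that $\Pet'$ is stable under $A_0$. Thus $\Pet=\mathbb A\cdot1\subset\Pet'$.

Every monomial in the generators of $\Pet'$ is a monomial in the $B'_u$ times some $t_\mu$. Projecting onto $F[Q^\vee]$ along the other cosets of $Q^\vee$ proves the first claim. The second follows since $t_\mu\equiv1$ modulo $S_+\Pet$.
\end{proof}

\subsection{The exponential formula}

\begin{lemma}\label{lem:exp}
Let $g_1,g_2,\dots$ be homogeneous rational $W$-invariants of degree at least two, finitely many in each degree. Let $\varpi_k$ be primitive indeterminates of degree $\deg g_k-1$. The substitution $t_\mu\mapsto\exp(\sum_k\varpi_k\,\partial_\mu g_k)$, followed by reduction modulo $S_+$, defines a graded Hopf homomorphism $\psi:H_*(\Gr)\to\QQ[\varpi_1,\varpi_2,\dots]$, and
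\[
\psi(\bP)=\exp\Big(\sum_k\varpi_k\nabla g_k\Big).
\]
\end{lemma}

\begin{proof}
The substitution is an $F$-algebra homomorphism $\tilde\psi$ from $F[P^\vee]$ to power series in the $\varpi_k$. It sends each $t_\mu$ to a group-like element. It commutes with $W$ because $\partial_{x\mu}g_k=x(\partial_\mu g_k)$, so it commutes with $A_j$ for $j\ne0$.

The series $\tilde\psi(t_\mu)$ and $\tilde\psi(B)$ have coefficients in $S_\QQ$; for $\lambda=\theta^\vee$ this uses that $\theta$ divides $\partial_\lambda g_k$. Hence so does $\tilde\psi(B_u)=A_u\tilde\psi(B)$, and by Proposition \ref{prop:generate} so does all of $\tilde\psi(\Pet)$. If weights are given degree $-1$, then $\tilde\psi(A_w\cdot1)$ is homogeneous of degree $\ell(w)$. Thus $\psi$ is a well-defined graded Hopf homomorphism.

Applying $\tilde\psi$ to \eqref{eq:orbit} and reducing gives $\sum_u\sigma^u\psi(\xi_{\rho_u})=[\tilde\psi(B)]$. This is the claim for minuscule $\lambda$. For $\lambda=\theta^\vee$, use in addition that $(U[f/\theta])^k=U[f^k/\theta]$.
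\end{proof}

\begin{proposition}\label{prop:iso}
For the basic invariants $f_j$, the map $\psi$ is a Hopf isomorphism $H_*(\Gr)\to\Gamma_{(G)}$ with $\psi(\xi_\rho)=q_\rho$. In particular $\bP$ is group-like.
\end{proposition}

\begin{proof}
We first show that the $\nabla f_j$ are linearly independent. Otherwise some nontrivial combination $f$ of the $f_j$ has $\partial_\lambda f\in(S_+^W)$. Since $W\lambda$ spans the Cartan subalgebra, all partial derivatives of $f$ lie in this ideal. Then so does the Jacobian of $f_1,\dots,f_r$. But the Jacobian is a nonzero multiple of the product of the positive roots, whose class in $H^*(G/B;\QQ)$ is nonzero.

Now $\psi(\log\bP)=\sum_j\pi_j\nabla f_j$ shows that $\psi\otimes\QQ$ is onto $\QQ[\pi_1,\dots,\pi_r]$. By Bott's formula it is bijective. So $\psi$ is injective, and its image is $\Gamma_{(G)}$ by Proposition \ref{prop:generate}. Finally, $\psi(\bP)$ is the exponential of a primitive element.
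\end{proof}

We put $\Phi=\psi^{-1}$, and identify $\pi_j$ with its image in $H_*(\Gr;\QQ)$.

\begin{lemma}\label{lem:rep}
Let $V$ be a representation of $G$, and put $g_m(X)=\mathrm{tr}_V(X^{m+1})/(m+1)$ and $\varpi_m=p_m/m$. The map $\psi_V$ of Lemma \ref{lem:exp} for these data is the pushforward
\[
H_*(\Gr)\to H_*(\mathrm{Gr}_{SL(V)})\subset\Lambda .
\]
If $g_m\equiv\sum_{e_j=m}c_jf_j$ modulo decomposable invariants, then $\psi_V(\pi_j)=c_jp_{e_j}/e_j$.
\end{lemma}

\begin{proof}
The operator $\nabla$ kills decomposable invariants. So the last claim follows by comparing $\log\bP=\sum\pi_j\nabla f_j$ with Lemma \ref{lem:exp}.

For $G=SL(V)$ and $\lambda=\omega_1^\vee$, we have $R=\ZZ[y]/(y^{\dim V})$ and $\nabla g_m=y^m$. So $\psi_V$ sends $\xi_{s_{k-1}\cdots s_0}$ to $h_k$, and it is the identification of \cite{Lam08}. In general the equivariant pushforward sends $t_\mu$ to the translation by the image of $\mu$, and the substitution is compatible with this.
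\end{proof}

\section{The Coxeter eigenvector}

We use the notation of \S\ref{sec:stat}. The facts on Coxeter elements that we quote are in \cite[Chapter 3]{Hum}.

\subsection{Evaluation}
Let $c_\pm=\prod_{j\in I_\pm}s_j$ and $c=c_-c_+$. The equations for $(a_j)$ give $\alpha_j(c_+\bv)=-\kappa a_j$ on $I_+$ and $\alpha_j(c_+\bv)=\zeta\kappa a_j$ on $I_-$. Applying $c_-$ then gives $c\bv=\zeta^2\bv$. An invariant $f$ of degree $d$ therefore satisfies $f(\bv)=\zeta^{2d}f(\bv)$, and it vanishes on $W\bv$ if $0<d<h$. So there is a ring homomorphism
\[
\ev:H^*(G/B)\to\CC[y]/(y^h),\qquad[f]\mapsto f(y\bv).
\]
For $\ell(u)<h$ write $\ev(\sigma^u)=\sigma^u(\bv)y^{\ell(u)}$. We define $\ev$ on $R$ through the ring map $R\to H^*(G/B)$, which sends $U$ to $[\theta]$ when $\lambda=\theta^\vee$.

Applying \eqref{eq:reflect} first to the factors of $c_+$ and then to those of $c_-$, we get
\[
\ev(\Sch)\big|_{y\mapsto\zeta^2y}=\ev(\Sch)\,D_+(-y)\,D_-(-\zeta y).
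\]
This is \eqref{eq:difference}. Hence $\ev(\Sch)=\Sch(y)$, and
\begin{equation}\label{eq:stwt}
\ev(\wt(w))=\st(w)\,y^{\ell(w)}.
\end{equation}
The linear term of \eqref{eq:difference} gives $\omega_i(\bv)=1$.

\subsection{A hook formula}
The infinite product in the next proof is modelled on the treatment of principal specializations of Schubert polynomials in \cite{FS}. For Grassmannians, a positive hook formula at roots of unity is due to Rietsch \cite{Rie}.

Recall that the \emph{heap} $H$ of a fully commutative element $u$ is the poset on the letters of a reduced word whose linear extensions are the reduced words of $u$. We let the order increase from right to left, and write $j(x)$ for the label of $x \in H$.

\begin{lemma}\label{lem:hook}
Let $u\in W^\lambda$ be fully commutative with $0<\ell(u)<h$. Suppose its heap $H$ is ranked, and that
\[
G_H(q):=\sum_{g}q^{\sum_xg(x)}=\prod_{x\in H}\frac1{1-q^{h_x}}
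\]
for integers $0<h_x<h$, where $g$ runs over the weakly increasing maps $H\to\mathbb N$. Then
\[
\sigma^u(\bv)=\prod_{x\in H}\frac{a_{j(x)}}{\langle h_x\rangle}>0 .
\]
\end{lemma}

\begin{proof}
Keep the constants $\kappa a_j$ fixed, and treat the other occurrences of $\zeta$ in \eqref{eq:difference} as an indeterminate. The coefficient of $y^k$ in the solution is a rational function of $\zeta$, with poles only where $\zeta^{2k'}=1$ for some $0<k'\le k$. So for $k<h$ it can be specialized to our root of unity. Its power series expansion is read off from
\[
\Sch(y)=\cdots D_-(\zeta^3y)\,D_+(\zeta^2y)\,D_-(\zeta y)\,D_+(y).
\]
The coefficient of $y^{\ell(u)}A_u$ is thus $\prod_x\kappa a_{j(x)}$ times $\sum_N\zeta^{\sum_x N(x)}$. Here $N:H\to\mathbb N$ runs over the strictly increasing maps with $N(x)$ even exactly when $j(x)\in I_+$.

The heap has a unique minimal element, labelled $i$. Let $d(x)$ be the rank, equal to $0$ at that element. Covering relations join adjacent nodes, so $d(x)$ is even exactly when $j(x)\in I_+$. The maps $N$ are therefore the maps $d+2g$ with $g:H\to\mathbb N$ weakly increasing, and their sum is $\zeta^{\sum d(x)}G_H(\zeta^2)$.

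The generating function of all strictly increasing maps $H \to \mathbb N$ is $q^{\sum d(x)}G_H(q)$. By Stanley's reciprocity theorem \cite[\S3.15]{EC}, it also equals $(-q)^{-|H|}G_H(1/q)$. Hence $\sum d(x)=\sum(h_x-1)$. The lemma follows from $\kappa\,\zeta^{k-1}/(1-\zeta^{2k})=1/\langle k\rangle$.
\end{proof}

\begin{proposition}\label{prop:positive}
If $\rho$ is special and $\ell(\rho)<h$, then $\st(\rho)>0$. In the simply laced types it is given by Theorem \ref{thm:stat}(2).
\end{proposition}

\begin{proof}
By Proposition \ref{prop:formula}, $\wt(\rho)=\sigma^\rho$. When $\lambda=\theta^\vee$, the root $\theta$ equals $2\omega_i$ in type $C$ and $\omega_i$ otherwise. So we must show $\sigma^u(\bv)>0$ for $u\in W^\lambda$, with $\ell(u)\le h-1$ in the minuscule case and $\ell(u)\le h-2$ otherwise.

\emph{Types $B$, $C$, $G_2$.} Here $W^\lambda$ is a chain. By the Chevalley formula, each $\sigma^u$ is a positive multiple of a power of $[\omega_i]$.

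\emph{Types $A$, $D$, $E$.} The element $u$ is $\omega_i$-minuscule, meaning that each letter of a reduced word, applied from the right, subtracts exactly one simple root from $\omega_i$. This is clear when $\omega_i$ is a minuscule weight. In type $E_8$ we start from $\omega_i=\theta$, of height $h-1$, and each step subtracts one simple root as long as the current root is not simple. This covers $h-2$ steps. Such an element is fully commutative and has a ranked heap \cite[\S\S2--3]{Ste}. The Peterson--Proctor formula (see \cite[\S\S1--2]{NO}) says that $G_H$ has the form required in Lemma \ref{lem:hook}, the $h_x$ being the heights of the roots $\beta>0$ with $u^{-1}\beta<0$. The lemma now applies.

\emph{Type $F_4$.} Label $u\in W^\lambda$ by the coordinates of $u\theta^\vee$ in the simple coroots. Put $b_u=2^{k(u)}\sigma^u(\bv)$, where $k(u)$ counts the letters $s_3,s_4$ in a reduced word. The Chevalley formula for multiplication by $[\omega_1]$, together with $\omega_1(\bv)=1$, gives for $\ell(u)\le 9$ that $b_u$ is the sum of the $b_{u'}$ over the labels obtained by subtracting a simple coroot. The only exception is at length $7$, where
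\[
b_{1000}=2b_{-1000}+b_{-0100},\qquad b_{0100}=b_{-1000}+2b_{-0100}.
\]
Thus $b_u=1$ for $\ell(u)\le3$. Writing $s=b_{1210}$, the next values are as follows.
\[
\begin{array}{c|ll|ll}
\ell(u)&\text{label}&b_u&\text{label}&b_u\\ \hline
4&1210&s&1111&1-s\\
5&1110&s&0111&1-2s\\
6&1100&3s-1&0110&1-2s\\
7&1000&5s-2&0100&1-2s\\
8&-1000&(12s-5)/3&-0100&(4-9s)/3\\
9&-1100&(12s-5)/3&-0110&3-7s\\
10&-1110&(12s-5)/3&-0111&(14-33s)/3
\end{array}
\]
All entries are positive when $5/12<s<14/33$. The elements of length $4$ are $s_4s_3s_2s_1$ and $s_2s_3s_2s_1$, and both heaps are chains. We have $a_2=\langle2\rangle$, $2a_3=\langle2\rangle^2-1$, $a_4=a_3/\langle2\rangle$ and $\langle2\rangle^2=2+\sqrt3$. So Lemma \ref{lem:hook} gives $s/(1-s)=2a_4/a_2=\sqrt3-1$. Hence $s=1-1/\sqrt3=0.4226\ldots$, which lies in the required interval.
\end{proof}

\subsection{Nonvanishing}

\begin{lemma}\label{lem:cyclic}
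Let $J=\{i\}$ in the situation of Theorem \ref{thm:stat}(3), and $J=\{n-1,n\}$ in that of Theorem \ref{thm:stat}(4). No eigenvector of $c$ in the dual of the Cartan subalgebra vanishes on $\omega_j^\vee$ for all $j\in J$.
\end{lemma}

\begin{proof}
Such an eigenvector $\phi$ lies in the span $V'$ of the $\alpha_k$ with $k\notin J$. Since $J\subset I_+$, we can write $c=c'\prod_{j\in J}s_j$, where $c'$ is a Coxeter element of the subdiagram complementary to $J$. As $c'$ preserves $V'$ and $c\phi\in V'$, we get $s_j\phi=\phi$ for $j\in J$. So $c$ and $c'|_{V'}$ have a common eigenvalue. But their characteristic polynomials are coprime in each case, as the table shows; $\varphi_k$ is the $k$th cyclotomic polynomial.
\[
\begin{array}{l|l|l}
G&c&c'\\ \hline
A_n&(t^{n+1}-1)/(t-1)&(t^n-1)/(t-1)\\
B_n,C_n&t^n+1&t^{n-1}+1\\
D_n,\ n\text{ odd}&(t^{n-1}+1)(t+1)&(t^n-1)/(t-1)\\
D_n,\ n\text{ even}&(t^{n-1}+1)(t+1)&(t^{n-1}-1)/(t-1)\\
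E_6&\varphi_3\varphi_{12}&\varphi_2\varphi_8\\
E_7&\varphi_2\varphi_{18}&\varphi_3\varphi_{12}\\
E_8&\varphi_{30}&\varphi_2\varphi_{18}\\
F_4&\varphi_{12}&\varphi_2\varphi_6\\
G_2&\varphi_6&\varphi_2
\end{array}
\]
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Type free results}

\begin{proof}[Proof of Theorem \ref{thm:pieri}]
By Proposition \ref{prop:formula}, the $j_\rho^w$ are the integers of Theorem \ref{thm:peterson}. With Proposition \ref{prop:generate}, this proves everything except that $\wt(w)\ne0$ for $w\in\Z$.

First let $w=t_\mu\tau^{-1}$ with $\mu\in W\lambda$. All these elements have the same length $L$. We have $L=\dim G/P_\lambda$ if $\lambda$ is minuscule, and $L=\dim G/P_\lambda+1$ if $\lambda=\theta^\vee$. So the coefficient of $A_w$ in $x\mapsto E(x\cdot B)$ is a class in $H_T^*(G/P_\lambda)$ of degree $\dim G/P_\lambda$ that is nonzero at exactly one fixed point. By the localization formula its integral is a nonzero constant. Hence $\wt(w)\neq0$.

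Since $\bP$ is group-like, Theorem \ref{thm:peterson}(2) shows that $\xi^w\mapsto\wt(w)$ is a ring homomorphism on the cohomology of the affine flag variety. By the Chevalley formula, $(\sum_j\xi^{s_j})\,\xi^w$ is a combination of all the $\xi^{w'}$ with $w'\gtrdot w$, with positive coefficients. The weights have nonnegative coordinates, so $\wt(w)=0$ forces $\wt(w')=0$ for each such $w'$. The support of $\wt$ is therefore an order ideal, and it contains the generators of $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\Phi$ is given by Proposition \ref{prop:iso}. Let $\Omega=\bP_{(1)}\bP_{(2)}\cdots$, where $\bP_{(k)}$ has its $R$-factor in position $k$. By Proposition \ref{prop:formula}, the coefficient of $A_w$ in $\Omega$ is $\tilde F^R_w$. As $H_*(\Gr)$ is commutative, $\tilde F^R_w$ is symmetric, and
\begin{equation}\label{eq:Omega}
\Omega=\sum_{u\in\Waf^0}\tilde F^R_u\otimes\xi_u=\sum_\nu m_\nu\otimes\prod_{\rho\in\nu}\xi_\rho=\exp\Big(\sum_j\pi_j\,p[\nabla f_j]\Big).
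\end{equation}
Thus $\Psi$ is contraction with $\Omega$. It is multiplicative because $\Omega$ is group-like. It is comultiplicative because $\Omega$ factors when the positions are split into two sets.

By the second expression in \eqref{eq:Omega}, $\Psi$ is the transpose of the map $\nu\mapsto\prod_{\rho\in\nu}\xi_\rho$ on the free abelian group with basis $\{\nu\}$. That map is onto by Proposition \ref{prop:generate}. So $\Psi$ is injective with torsion-free cokernel in $\Lambda_R$. By the third expression, its image spans $\QQ\big[p[\nabla f_1],\dots,p[\nabla f_r]\big]$. Hence the image is $\Gamma^{(G)}$, and \eqref{eq:Omega} also gives the duality.

Finally, $\tilde F^R_w=\sum_uj_u^w\tilde F^R_u$. This expansion and the coproduct are nonnegative by Theorem \ref{thm:peterson}(3). The product is nonnegative by the positivity of the cup product on Kac--Moody flag varieties \cite{KN}.
\end{proof}

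\begin{proof}[Proof of Corollary \ref{cor:schur}]
The exponents are distinct, so the indecomposable invariants of degree $e_j+1$ form a line. The class of $\mathrm{tr}_V(X^{e_j+1})$ in this line is additive in $V$. It is nonzero for some $V$, since such traces span the invariants. A direct sum with generic multiplicities gives a faithful $V$ for which all $r$ classes are nonzero.

Take $f_j=g_{e_j}$ for this $V$. By Lemma \ref{lem:rep}, $\pi_j\mapsto p_{e_j}/e_j$ is the pushforward to $SL(V)$. Lam \cite{Lam11} proved that such a pushforward sends Schubert classes to Schur positive functions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
By \eqref{eq:stwt}, $\st(w)=\sum_\rho j_\rho^w\,\st(\rho)$ for $\ell(w)<h$. So (1) and (2) follow from Theorem \ref{thm:pieri} and Proposition \ref{prop:positive}.

In particular $\ev$ maps $R$ into $\RR[y]/(y^h)$. It induces a Hopf homomorphism $\Lambda_R\to\Lambda^{<h}$ that sends $\tilde F^R_w$ to $\tilde F_w[y]$. From \eqref{eq:Omega} we get
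\begin{equation}\label{eq:one}
\sum_{u\in\Waf^0}\tilde F_u[y]\otimes\xi_u=\exp\Big(\sum_j\partial_\lambda f_j(\bv)\,\pi_j\,p_{e_j}\Big).
\end{equation}
The vector $\bv$ is regular, being an eigenvector of $c$ for a primitive $h$th root of unity. So the differentials $df_j(\bv)$ are linearly independent. Differentiating $f_j\circ c=f_j$ shows that $df_j(\bv)$ is an eigenvector of $c$, with an eigenvalue that depends only on $e_j$.

In case (3) the $e_j$ are distinct, and $\partial_\lambda f_j(\bv)\ne0$ by Lemma \ref{lem:cyclic}. So (3) follows from \eqref{eq:one}.

In case (4) the two nodes give the same $\bv$, and the map is contraction with the product of the two kernels \eqref{eq:one}. That product is the exponential of $\sum_j\pi_j\,l_j$, where
\[
l_j=\partial_{\omega_{n-1}^\vee}f_j(\bv)\;p_{e_j}\otimes1+\partial_{\omega_n^\vee}f_j(\bv)\;1\otimes p_{e_j}.
\]
By Lemma \ref{lem:cyclic} the $l_j$ are linearly independent. Being linear in the power sums, they are algebraically independent.
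\end{proof}

\subsection{Type $D$}
Let $x_1,\dots,x_n$ be the standard coordinates. Then $y=[x_1]$ and $z=\pm[x_2\cdots x_n]$. Take $f_j=\frac1j\sum_kx_k^{2j}$ for $j<n$, and $f_n=\pm x_1\cdots x_n$ with the same sign as in $z$. Then $\nabla f_j=2y^{2j-1}$ and $\nabla f_n=z$. Put $\pi_j=p_{2j-1}/(2j-1)$ for $j<n$, and $\pi_n=\epsilon$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Since $yz=0$ and $y^{2n-1}=z^3=0$, equation \eqref{eq:q} reads
\begin{equation}\label{eq:Dkernel}
\sum_\rho\sigma^\rho q_\rho=\sum_{k=0}^{2n-2}Q_ky^k+\epsilon z-\frac{(-1)^n}{2}\,\epsilon^2y^{2n-2}.
\end{equation}
Expanding in the basis $\sigma^\rho$ gives the listed generators.

For the weights we use \cite[Definition 5.13 and Proposition 5.14]{Pon}. They state that
\[
\sum_{w\in\Z,\ \ell(w)=k}2^{cc(w)-\chi(k<n)}A_w
\]
equals $\xi_{\rho_k}$ for $k\ne n-1$ and $\frac12(\xi_{\rho^+}+\xi_{\rho^-})$ for $k=n-1$, and that $\sum_w\sgn(w)A_w$ lies in $H_*(\Gr)$. The Grassmannian part of the last element is $A_{\rho^+}-A_{\rho^-}$, so it equals $\xi_{\rho^+}-\xi_{\rho^-}$. Substituting in $\bP$ gives the formula for $\wt(w)$.
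\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
(1) Let $V$ be the vector representation. Then $g_{2j-1}=f_j$ for $j<n$, and all other $g_m$ are zero or decomposable. By Lemma \ref{lem:rep}, $\iota_*\Phi$ is the substitution $\epsilon=0$. Its image is $\Gamma^D_{(n)}$, and it kills $q_{\rho^+}-q_{\rho^-}=2\epsilon$.

Let $C=\Gamma_{(G)}/(2\epsilon)$. It is generated by the images $\bar q_1,\dots,\bar q_{2n-2}$ of the $q_\rho$; put $\bar q_0=1$. Recall \cite[III.8]{Mac} that
\[
Q_k^2=\sum_{j=1}^k(-1)^{j-1}Q_{k-j}\cdot2Q_{k+j}.
\]
For $k<n-1$, each factor $2Q_{k+j}$ equals $2q_{\rho_{k+j}}$, $q_{\rho^+}+q_{\rho^-}$ or $q_{\rho_{k+j}}$. For $k=n-1$, subtracting $\epsilon^2$ from both sides gives
\[
q_{\rho^+}q_{\rho^-}=\sum_{j=1}^{n-1}(-1)^{j-1}q_{\rho_{n-1-j}}\,q_{\rho_{n-1+j}}.
\]
So $\bar q_k^{\,2}\in\sum_{j\ge1}\ZZ\,\bar q_{k-j}\bar q_{k+j}$ for every $k\le n-1$. Applying these relations to a monomial preserves its degree and increases the sum of the squares of its indices, so the process terminates. Hence $C$ is spanned over $\ZZ$ by the monomials that are squarefree in $\bar q_1,\dots,\bar q_{n-1}$. Their generating function is
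\[
\prod_{k=1}^{n-1}(1+t^k)\prod_{k=n}^{2n-2}\frac1{1-t^k}=\prod_{j=1}^{n-1}\frac1{1-t^{2j-1}}.
\]
This is the Hilbert series of $\Gamma^D_{(n)}\otimes\QQ=\QQ[p_1,p_3,\dots,p_{2n-3}]$. In each degree, then, $C\to\Gamma^D_{(n)}$ maps a group with $N$ generators onto a free abelian group of rank $N$. It is therefore an isomorphism.

(2) The first claim is dual to (1). By Theorem \ref{thm:D}, the series $\sum_u\tilde F^{D_n}_u\otimes\xi_u$ is the product over $y=y_1,y_2,\dots$ of \eqref{eq:Dkernel} with the term $\epsilon z$ deleted. Modulo $\epsilon$ it is $\prod_l\sum_{k\le2n-2}Q_ky_l^k$, which is Pon's reproducing kernel for $\Gamma^D_{(n)}$. Pairing with $\xi^w\in\gamma^\perp$ gives the second claim. The third holds because $\xi^{\rho^\pm}$ pairs to $\pm1$ with $\xi_{\rho^+}-\xi_{\rho^-}$.

(3) We recall the construction of \cite[\S1.6]{BIS}. The function $\widetilde{gd}^{(n)}_w$ is obtained by applying to $1$ the operators $\hat D_j=1+(1-e^{\alpha_j})^{-1}(s_j-1)$ along a reduced word of $w$. Here $t_\mu$ acts as multiplication by
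\[
\prod_{k,l}\left(\frac{1-(1-e^{x_k})y_l}{1-(1-e^{-x_k})y_l}\right)^{\mu_k}.
\]
It is shown there that setting $x=0$ gives a ring homomorphism $\psi^K$ on $K_*(\Gr)$, and that $\psi^K$ kills $\delta=\mathcal O_{\rho^+}-\mathcal O_{\rho^-}$.

Expand in powers of $x$, and give $x_k$ degree $-1$ and $y_l$ degree $1$. The top-degree part of the multiplier is
\[
\prod_{k,l}\Big(\frac{1+x_ky_l}{1-x_ky_l}\Big)^{\mu_k}=\exp\Big(\sum_m\frac{p_m}m\,\partial_\mu g_m\Big),
\]
and the top-degree part of $\hat D_j$ is $A_j$. By Lemma \ref{lem:rep}, $\psi^K(\mathcal O_w)$ equals $\iota_*(\xi_w)$ plus terms of degree less than $\ell(w)$.

Filter $K_*(\Gr)$ by the length of $w$. The associated graded ring is $H_*(\Gr)$, with $\mathcal O_w$ corresponding to $\xi_w$; see \cite{LSSK}. Let $b\in\ker\psi^K$ have filtration degree $d$. Its leading term lies in $\gamma$, so by (1) it is a multiple of $\xi_{\rho^+}-\xi_{\rho^-}$, the leading term of $\delta$. Subtracting a multiple of $\delta$ from $b$ thus gives an element of the kernel of smaller filtration degree. Induction on $d$ finishes the proof.
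\end{proof}

\section{Appendix}

\begin{example}
In type $G_2$, with $y=U$, the basis $\sigma^\rho$ of $R$ is
\[
1,\quad y,\quad y^2,\quad y^3/3,\quad y^4/6,\quad y^5/18,\quad y^6/18 .
\]
Normalize the $f_j$ so that the right side of \eqref{eq:q} is $\exp(\pi_1y+\pi_2y^5)$, and index the special classes by length. Then $q_1=\pi_1$, $q_2=\pi_1^2/2$ and $q_5=18\pi_2+3\pi_1^5/20$, while
\[
q_3=q_1q_2,\qquad q_4=q_2^2,\qquad q_6=q_1q_5-q_2^3 .
\]
This recovers Bott's presentation $H_*(\Gr)=\ZZ[q_1,q_2,q_5]/(q_1^2-2q_2)$.
\end{example}

\begin{example}
In type $F_4$, let $\rho=s_4s_3s_2s_1s_0$. The proof of Proposition \ref{prop:positive} gives $\st(\rho)=(3-\sqrt3)/12$. No rational statistic can replace $\st$.

To see this, let $\st'$ be a real function on the Pieri factors of length less than $12$, with $\st'(\id)=\st'(s_0)=1$. Suppose that its factorization sums, taken modulo the $y_k^{12}$, define a ring homomorphism on $H^*(\Gr)$. By Theorem \ref{thm:pieri}, the Grassmannian Pieri factors are the special elements, and $R$ is the quotient of $H^*(\Gr)$ by the other Schubert classes. Specializing to one variable therefore gives a ring homomorphism $R\to\RR[y]/(y^{12})$ with $U\mapsto y$.

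The Chevalley relations used in Proposition \ref{prop:positive} show that $U^{10}$ and $U^5\sigma^\rho$ are a basis of $R\otimes\QQ$ in degree $10$. Expanding $(\sigma^\rho)^2$ in this basis gives a monic rational quadratic equation that is satisfied by both $\st(\rho)$ and $\st'(\rho)$. Hence $\st'(\rho)=(3\pm\sqrt3)/12$.
\end{example}

\end{document}
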